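# Local automorphisms of simple Lie algebras over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini proved that, over an algebraically closed field of characteristic 0, the local automorphisms of a simple Lie algebra are exactly its automorphisms and anti-automorphisms. We show that this statement holds over a field $k$ of characteristic 0 if and only if $k(\sqrt{-1})$ has cohomological dimension at most 1. The same criterion holds for algebras of Chevalley type over perfect fields of characteristic $>5$. The inclusion "every local automorphism is an automorphism or an anti-automorphism" holds for these algebras over every field of characteristic $\ne2,3$, including finite fields. We also determine the local automorphisms of all simple Lie algebras over $p$-adic fields, and of all exceptional ones over finitely generated fields of characteristic 0.

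## 1. Introduction

All Lie algebras are finite dimensional. A *local automorphism* of a Lie algebra $\mathfrak g$ over $k$ is a $k$-linear map $\varphi:\mathfrak g\to\mathfrak g$ with $\varphi(x)\in\operatorname{Aut}(\mathfrak g)\,x$ for all $x$. These maps form a group $\operatorname{LAut}(\mathfrak g)$. The anti-automorphisms are the negatives of the automorphisms. Call $\mathfrak g$ *reversible* if $-\mathrm{id}\in\operatorname{LAut}(\mathfrak g)$.

### Previous results

Costantini [Co] proved that $\operatorname{LAut}(\mathfrak g)=\pm\operatorname{Aut}(\mathfrak g)$ for $\mathfrak g$ simple over an algebraically closed field of characteristic 0. The case of $\mathfrak{sl}_n$ is due to Ayupov and Kudaybergenov [AK]. Results stated in other language give more.

* Schwarz [Schw], using a theorem of Dixmier [Di], determined the linear maps preserving the invariants of a complex semisimple Lie algebra. The inclusion $\operatorname{LAut}\subseteq\pm\operatorname{Aut}$ in characteristic 0 is essentially contained in this work. Related stabilizer theorems in positive characteristic are in [GG].
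* Han and Sun [HS], extending Adams [Ad], proved a theorem which implies that real semisimple Lie algebras are reversible.
* The Mœglin–Vignéras–Waldspurger involution [MVW] gives reversibility for orthogonal, symplectic and unitary algebras defined without division algebras.
* Singh and Thakur [ST] proved that semisimple group elements are conjugate to their inverses when $\operatorname{cd}k\le1$ and $-1$ is in the Weyl group.
* For some $p$-adic groups, no single automorphism sends every element to a conjugate of its inverse. This is known for split $G_2,F_4,E_8$ (Prasad; see [Ad, Example 2]) and for quaternionic classical groups of large enough rank [LST].

### New results

Let $\operatorname{char}k\neq2,3$. We say that $\mathfrak g$ is of *Chevalley type* if $\bar{\mathfrak g}=\mathfrak g\otimes_k\bar k$ is a direct sum of simple algebras $\operatorname{Lie}(G_{sc})/\text{centre}$, with $G_{sc}$ simple and simply connected. In characteristic 0 this just means semisimple.

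**Theorem A.** *Let $k$ be any field of characteristic $\ne2,3$. Let $\mathfrak g$ be of Chevalley type, with simple ideals $\mathfrak g_1,\dots,\mathfrak g_r$. The local automorphisms of $\mathfrak g$ are exactly the maps $\alpha\circ(\varepsilon_1\oplus\dots\oplus\varepsilon_r)$, where $\alpha\in\operatorname{Aut}(\mathfrak g)$, $\varepsilon_j=\pm\mathrm{id}_{\mathfrak g_j}$, and $\varepsilon_j=\mathrm{id}$ whenever $\mathfrak g_j$ is not reversible.*

**Theorem B.** *Let $k$ be a perfect field of characteristic $\ne2,3,5$. The following are equivalent.*

1. *$\operatorname{LAut}(\mathfrak g)=\pm\operatorname{Aut}(\mathfrak g)$ for every simple Lie algebra $\mathfrak g$ of Chevalley type over $k$.*
2. *$\operatorname{cd}k(\sqrt{-1})\le1$.*

Condition (2) holds for algebraically closed, real closed and finite fields, and for $\mathbb C(t)$, $\mathbb R(t)$, $\mathbb R((t))$ and $\mathbb Q^{ab}$.

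**Theorem C.** *Let $\mathfrak g$ be a simple Lie algebra over a finite extension of $\mathbb Q_p$, with centroid $K$. Then $\operatorname{LAut}(\mathfrak g)=\pm\operatorname{Aut}(\mathfrak g)$ if $\mathfrak g$ is isomorphic to one of*
$$\mathfrak{sl}_n(K),\qquad \mathfrak{sl}_n(D),\qquad \mathfrak{su}(h),\qquad \mathfrak{so}(q),\qquad \mathfrak{sp}_{2n}(K).$$
*Here $D$ is the quaternion division algebra over $K$, $h$ is a hermitian form over a quadratic extension of $K$, and $q$ is a quadratic form over $K$. In all other cases $\operatorname{LAut}(\mathfrak g)=\operatorname{Aut}(\mathfrak g)$.*

**Corollary D.** *Over a finitely generated field of characteristic 0, such as a number field, every local automorphism of a simple Lie algebra of type $G_2,F_4,E_6,E_7$ or $E_8$ is an automorphism.*

To my knowledge, Theorems B and C, Corollary D, and Theorem A in positive characteristic are new, apart from the special cases credited above. Theorem B contains Costantini's theorem, whose proof is not used. Characteristics 2 and 3, and modular simple algebras not of Chevalley type, are not treated.

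## 2. Standard facts

Let $\bar{\mathfrak g}$ be of Chevalley type over an algebraically closed field of characteristic $\ne2,3$. Let $G$ be its adjoint group and $\bar{\mathfrak g}=\mathfrak h\oplus\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha$ its root decomposition. By a Cartan subalgebra we mean a $G$-conjugate of $\mathfrak h$. We use the following facts [Sel, St1].

The roots span $\mathfrak h^*$. Two roots $\alpha\neq\pm\beta$ are not proportional on $\mathfrak h$, because their $2\times2$ matrix of Cartan integers has determinant $1,2,3$ or $4$. The group $\operatorname{Aut}(\bar{\mathfrak g})$ is the semidirect product of $G$ and the automorphism group of the Dynkin diagram.

There is a nondegenerate invariant symmetric form $B$ with $B(e_\alpha,e_{-\alpha})=1$ for long roots $\alpha$ in a Chevalley basis. (In a simply laced component all roots are long.) For the dual form, long roots have squared length $2$, and short roots have squared length $1$ or $2/3$.

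Let $\mathcal E$ be the set of $G$-conjugates of nonzero long root vectors. It is a union of orbits $\mathcal E_j$, one spanning each simple ideal. Every $e\in\mathcal E$ satisfies
$$[e,[e,y]]=-2B(e,y)e\qquad\text{for all }y.\tag{1}$$

Automorphisms preserve $B$ and $\mathcal E$. A $\sigma$-semilinear automorphism is a linear automorphism composed with the action of $\sigma$ on Chevalley coordinates. So it preserves $\mathcal E$ and transforms the values of $B$ by $\sigma$.

Over any field, an algebra of Chevalley type is a direct sum of simple ideals. Each is absolutely simple over its centroid, which is a finite separable extension of the ground field. We use the description of classical types by algebras with involution [KMRT, §26].

## 3. Proof of Theorem A

The main step is an elementary lemma on elements satisfying (1). Nonzero such elements are called *extremal*, as in [CSUW].

**Lemma 1.** *Let $K$ be a field of characteristic $\ne2,3$. Let $\mathfrak g,\mathfrak g'$ be simple Lie algebras over $K$ with nondegenerate invariant symmetric forms, both denoted $B$. Let $X$ be a spanning set of extremal elements of $\mathfrak g$, stable under $K^\times$ and under $\exp(\operatorname{ad}x)$ for $x\in X$. Let $\varphi:\mathfrak g\to\mathfrak g'$ be an additive bijection such that*

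* *$\varphi(X)$ consists of extremal elements, and*
* *$B(\varphi y,\varphi y)=B(y,y)$ whenever $B(y,y)\in\{0,2\}$.*

*Then there is $\varepsilon=\pm1$ with $\varphi[x,y]=\varepsilon[\varphi x,\varphi y]$ for all $x,y$.*

*Proof.* Extremal elements are isotropic, as one sees by taking $y=e$ in (1). Call $(e,f)$ a *pair* if $e,f$ are extremal and $B(e,f)=1$. For a pair, $h=[e,f]$ satisfies $[h,e]=2e$, $[h,f]=-2f$ and $B(h,h)=2$. Since $B(e+f,e+f)=2$, the map $\varphi$ sends pairs in $X$ to pairs.

**Step 1. For $e\in X$, the set $N(e)=\{f\in X:B(e,f)=1\}$ spans $\mathfrak g$.**

The set is nonempty because $B$ is nondegenerate. Let $f\in N(e)$ and $x\in X$, and put $f(t)=\exp(t\operatorname{ad}x)f$. This is a polynomial of degree at most 2 in $t$, and $B(e,f(0))=1$. Since $|K|\geq5$, we have $B(e,f(t))\ne0$ for at least three values of $t$. For these values $f(t)$ lies in the span of $N(e)$, and hence so does the coefficient $[x,f]$. So the span is a nonzero ideal.

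**Step 2. For each pair in $X$, $\varphi[e,f]=\varepsilon(e,f)[\varphi e,\varphi f]$ with $\varepsilon(e,f)=\pm1$.**

Polarize (1) by setting
$$P(u,v)y=[u,[v,y]]+[v,[u,y]]+2B(u,y)v+2B(v,y)u.$$
We claim that for any pair, in either algebra,
$$P(e,v)=P(f,v)=0\quad\Longrightarrow\quad v\in K[e,f].\tag{2}$$
Indeed, $P(e,v)e=4B(v,e)e$, so $B(v,e)=0$. Likewise $B(v,f)=0$. The equations $P(e,v)f=0$ and $P(f,v)e=0$ become
$$[e,[v,f]]+[v,h]+2v=0,\qquad [f,[v,e]]-[v,h]+2v=0.$$
Subtracting and using the Jacobi identity gives $3[v,h]=0$. Thus $2v=[e,[f,v]]=[f,[e,v]]$. The first expression and (1) give $[e,v]\in Ke$. The second then gives $v\in Kh$, proving (2).

Now let $(e,f)$ be a pair in $X$. For $t$ in the prime field, $f+th-t^2e=\exp(t\operatorname{ad}e)f$ lies in $X$. So $y(t)=\varphi f+t\varphi h-t^2\varphi e$ is extremal. The polynomial $P(y(t),y(t))$ has degree at most 4 and at least five zeros, so it vanishes identically. Its coefficients of $t$ and $t^3$ give $P(\varphi f,\varphi h)=P(\varphi e,\varphi h)=0$. By (2), $\varphi h=c[\varphi e,\varphi f]$. Finally, $B(\varphi h,\varphi h)=2$ gives $c^2=1$.

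**Step 3. The map $\varphi$ is semilinear.**

First we show that, for any pair, the eigenspaces of $\operatorname{ad}h$ for $2$ and $-2$ are $Ke$ and $Kf$. Let $E,F,H$ be the actions of $e,f,h$ on the orthogonal complement of $\langle e,f,h\rangle$. By (1), $E^2=F^2=0$. Hence
$$0=[E^2,F]=2E(H+1),\qquad 0=[E,F^2]=2F(H-1).$$
If $Hz=\pm2z$, it follows that $Ez=Fz=0$. Then $Hz=0$, so $z=0$.

Let $(e,f)$ be a pair in $X$ and $c\in K^\times$. Then $(ce,c^{-1}f)$ is a pair with the same bracket. By Step 2, $\varphi(ce)$ is an eigenvector of $\operatorname{ad}[\varphi e,\varphi f]$ with eigenvalue $\pm2$. It is orthogonal to $\varphi e$, since $e+ce$ is isotropic. Therefore $\varphi(ce)=\sigma_e(c)\varphi e$, where $\sigma_e:K\to K$ is additive and $\sigma_e(1)=1$.

As $\varphi$ preserves pairs, $\sigma_e(c)\sigma_f(c^{-1})=1$. For $c\neq0,1$, apply $\sigma_f$ to the identity
$$c^{-1}+(1-c)^{-1}=(c-c^2)^{-1}.$$
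This gives $\sigma_e(c-c^2)=\sigma_e(c)-\sigma_e(c)^2$. So $\sigma_e$ preserves squares, and by polarization it is a field homomorphism. It follows that $\sigma_f=\sigma_e$ for all $f\in N(e)$. By Step 1, $\varphi$ is $\sigma$-semilinear with $\sigma=\sigma_e$.

The identity $B(\varphi x,\varphi y)=\sigma B(x,y)$ holds on pairs in $X$. By Step 1 it holds for all $x,y$.

**Step 4. The sign is constant.**

The form $\omega(x,y,z)=B([x,y],z)$ is alternating. For $f,f'\in N(e)$ we have
$$\varepsilon(e,f)\,\sigma\omega(e,f,f')=\omega(\varphi e,\varphi f,\varphi f')=\varepsilon(e,f')\,\sigma\omega(e,f,f').$$
So the two signs agree if $\omega(e,f,f')\neq0$. In general, put $f_t=f+t[e,f]-t^2e\in N(e)$. Then
$$\omega(e,f,f_t)=2t,\qquad\omega(e,f',f_t)=\omega(e,f',f)+2t.$$
Both are nonzero for some $t$. Thus $\varepsilon(e,f)=\varepsilon(e)$ does not depend on $f$.

By Step 1, $\varphi[e,y]=\varepsilon(e)[\varphi e,\varphi y]$ for all $y$. By antisymmetry, $\varepsilon(f)=\varepsilon(e)$ for all $f$ in the spanning set $N(e)$. The lemma follows. ∎

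**Reduction to simple algebras.** The maps listed in Theorem A are clearly local automorphisms. Conversely, let $\varphi\in\operatorname{LAut}(\mathfrak g)$. The subspace $\varphi(\mathfrak g_j)$ lies in the union of the simple ideals isomorphic to $\mathfrak g_j$. These ideals are linearly independent, so it equals one of them. After composing with an automorphism, we may assume that $\varphi$ stabilizes each $\mathfrak g_j$. It then restricts to a local automorphism of each. It remains to prove that $\varphi\in\pm\operatorname{Aut}(\mathfrak g)$ when $\mathfrak g$ is simple.

**Finite fields.** Regard $\mathfrak g$ as an absolutely simple algebra over its centroid $K$, and put $X=\mathcal E\cap\mathfrak g$. By Lang's theorem $G$ has a Borel subgroup over $K$. Its highest root space is defined over $K$, so $X\ne\emptyset$.

The $G_{sc}$-module $\mathfrak g\otimes_K\bar K$ is irreducible with restricted highest weight. By Steinberg's restriction theorem [St2], it is irreducible under $G_{sc}(K)$. Hence $X$ spans $\mathfrak g$.

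By §2, $B$ is $K$-valued on $\mathfrak g$. Every $k$-automorphism of $\mathfrak g$ is semilinear over $K$, so §2 also shows that $\varphi$ satisfies the hypotheses of Lemma 1. Hence $\varphi\in\pm\operatorname{Aut}(\mathfrak g)$.

**Infinite fields.** Extend $\varphi$ linearly to $\bar{\mathfrak g}=\mathfrak g\otimes_k\bar k$. Let $\chi_x$ be the characteristic polynomial of $\operatorname{ad}x$. By Zariski density, $\varphi$ preserves $B$, and $\chi_{\varphi x}=\chi_x$ on $\bar{\mathfrak g}$.

Call $x$ *regular* if $0$ has multiplicity $\dim\mathfrak h$ in $\chi_x$. By the Jordan decomposition in $\operatorname{Lie}(G_{sc})$, the regular elements are the conjugates of those $x\in\mathfrak h$ on which no root vanishes. For such an $x$, the orbit $Gx$ has dimension $|\Phi|$ and tangent space $\bigoplus\mathfrak g_\alpha=\mathfrak h^\perp$ at $x$.

The closed set $\{y:\chi_y=\chi_x\}$ meets $\mathfrak h$ in a finite set. So it is a finite union of orbits of equal dimension, and these are its irreducible components. Hence $\varphi(Gx)=G\varphi(x)$. Taking orthogonal complements of tangent spaces shows that $\varphi$ maps Cartan subalgebras to Cartan subalgebras. Put $\mathfrak h'=\varphi(\mathfrak h)$.

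Fix a root $\alpha$, and take $a,b\in\mathfrak h$ with $\alpha(a)=1$ and $\alpha(b)=0$. The root element $x_\alpha(1)$ sends $a,b$ to $a-e_\alpha,b$. So $b$ lies in a common Cartan subalgebra with $a$, and also with $a-e_\alpha$. Therefore $[\varphi b,\varphi e_\alpha]=0$.

Thus $\varphi e_\alpha$ lies in $\mathfrak h'^\perp$ and centralizes the hyperplane $\varphi(\ker\alpha)$ of $\mathfrak h'$. It follows that $\varphi e_\alpha\in\mathfrak g_\beta\oplus\mathfrak g_{-\beta}$ for a root $\beta$ of $\mathfrak h'$ vanishing on that hyperplane. Being isotropic, $\varphi e_\alpha$ lies in one of the two summands.

Factoring the identity $\chi_{\varphi x}=\chi_x$ on $\mathfrak h$ shows that $\beta\circ\varphi$ is a root of $\mathfrak h$, necessarily $\pm\alpha$. Since $\varphi$ is an isometry, $\beta$ is long if $\alpha$ is. This proves $\varphi(\mathcal E)\subseteq\mathcal E$.

The $\mathcal E_j$ are the irreducible components of $\mathcal E$, so $\varphi$ permutes the simple ideals of $\bar{\mathfrak g}$. Lemma 1 gives a sign on each ideal. The sum of the ideals with sign $+1$ is
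$$\{x:\varphi[x,y]=[\varphi x,\varphi y]\text{ for all }y\}.$$
This ideal is defined by linear equations over $k$. As $\mathfrak g$ is simple, it is $0$ or $\bar{\mathfrak g}$. This proves Theorem A. ∎

## 4. Two lemmas on reversibility

By Theorem A, it remains to decide which simple algebras are reversible. The first lemma is the Lie algebra form of the involution of [MVW, Ch. 4]. We include a proof valid over any field of characteristic $\neq2$.

**Lemma 2.** *The following algebras, and their quotients by their centres, are reversible:*

* *(a) $\mathfrak{sl}_1(\mathcal A)$, for $\mathcal A$ central simple with $\mathcal A\cong\mathcal A^{op}$;*
* *(b) $\mathfrak{so}(q)$, $\mathfrak{sp}_{2n}(k)$, and $\mathfrak{su}(h)$ for $h$ hermitian over a quadratic extension of $k$.*

*Proof.* (a) Let $\iota$ be an anti-automorphism of $\mathcal A$. A matrix is similar to its transpose, so $\iota(x)$ and $x$ are conjugate over a splitting field. They are then conjugate under $\mathcal A^\times$: either $\mathcal A$ is split, or $k$ is infinite and Zariski density applies to the space of intertwiners. If $u\iota(x)u^{-1}=x$, the automorphism $y\mapsto-u\iota(y)u^{-1}$ negates $x$.

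(b) Let $(V,h)$ be the underlying $\epsilon$-hermitian space over $K$. Here either $K=k$, or $[K:k]=2$ and $\epsilon=1$. Write $*$ for the adjoint, and let $x^*=-x$. It suffices to find a conjugate-linear bijection $g$ of $V$ with
$$gx=-xg,\qquad h(gu,gv)=h(v,u),$$
since conjugation by $g$ is then an automorphism negating $x$.

We may assume that $V$ is not an orthogonal sum of proper $x$-stable subspaces. Then $R=K[x]$ is local, or is a product of two local rings exchanged by $*$. The annihilator $I$ of its radical is contained in every nonzero $*$-stable ideal.

Suppose that $h(Iv,v)\ne0$ for some $v$. The $*$-stable ideal $\{r:h(Rrv,v)=0\}$ does not contain $I$, so it is zero. Thus $Rv$ is free and nondegenerate, and $V=Rv$. Take $g(rv)=r^*v$.

Otherwise, polarization gives $h(au,v)=-h(av,u)$ for all $a\in I$. For $r\in R$ we obtain
$$h(aru,v)=-h(av,ru)=-h(ar^*v,u)=h(ar^*u,v).$$
So $r-r^*$ is in the radical for all $r$. Hence $K=k$ and $x$ is nilpotent, say $x^m=0\ne x^{m-1}$. The nonzero form $h(x^{m-1}u,v)$ is alternating, so $\epsilon=(-1)^m$.

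Choose $u$ with $x^{m-1}u\ne0$, and then $u'$ with $h(x^ju,u')=\delta_{j,m-1}$. The alternating form is nondegenerate on $\langle u,u'\rangle$. Hence $Ru+Ru'$ is free of rank two and nondegenerate, so it equals $V$. Take $g(ru+su')=r^*u-s^*u'$. The required identity holds on $Ru$ and on $Ru'$ as before. It holds for cross terms because $h(x^ju,x^lu')=0$ unless $j+l=m-1$. ∎

**Lemma 3.** *Let $k$ be infinite and perfect. Let $\mathfrak g$ be simple, reversible and of Chevalley type, with centroid $K$ and adjoint $K$-group $G$. Then every maximal $K$-torus $T$ of $G$ is inverted by a $K$-automorphism of $G$.*

*In particular, if $\mathfrak g=\mathfrak{sl}_1(\mathcal A)/\text{centre}$ with $\mathcal A$ central simple over $K$, then $\mathcal A\cong\mathcal A^{op}$.*

*Proof.* In the Cartan subalgebra of $\mathfrak g$ belonging to $T$, choose a regular $x$ with trivial stabilizer in the finite group $\operatorname{Aut}(\Phi)$. Put $d(x)=\prod_\alpha\alpha(x)\in K^\times$. This is a coefficient of the characteristic polynomial of $\operatorname{ad}x$ over $K$.

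For $1\ne\sigma\in\operatorname{Aut}(K/k)$, the solutions $c\in K$ of $\sigma(d(cx))=d(cx)$ lie in finitely many proper $k$-subspaces of the form $\{c:\sigma(c)=\zeta c\}$. After rescaling $x$, we may therefore assume that no $\sigma\neq1$ fixes $d(x)$.

An automorphism $\theta$ with $\theta x=-x$ is $\sigma$-semilinear for some $\sigma$, and $\sigma(d(x))=d(-x)=d(x)$. So $\theta$ is $K$-linear. It normalizes $T$, and by the choice of $x$ it acts on $\Phi$ as $-1$.

For the last assertion we may assume $\deg\mathcal A\ge3$. Then $\theta$ is an outer automorphism of $\mathrm{PGL}_1(\mathcal A)$, so it comes from an anti-automorphism of $\mathcal A$. ∎

## 5. Proof of Theorem B

### (1) implies (2)

Finite fields satisfy (2), so assume that $k$ is infinite. By Lemma 3, $2\operatorname{Br}(K)=0$ for every finite extension $K/k$.

Suppose that a finite extension of $k(\sqrt{-1})$ has a nonzero Brauer class, and choose a finite Galois splitting field. The class remains nonzero over the fixed field of a Sylow 2-subgroup. Going up a tower of quadratic extensions, we reach a field $K$ over which it is nonzero but is split by a quadratic extension. It is then the class of a quaternion algebra $(a,b)$.

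Since $\sqrt{-1}\in K$, the symbol algebra $(a,b)_4$ of degree 4 exists. It satisfies $2[(a,b)_4]=[(a,b)]\ne0$, a contradiction. So all finite extensions of $k(\sqrt{-1})$ have trivial Brauer group. This gives (2) by [Ser, II.3.1].

### (2) implies (1)

We use two theorems.

* **Scheiderer [Sche].** If $k$ is perfect and satisfies (2), a torsor under a connected linear $k$-group has a $k$-point as soon as it has a point over every real closure of $k$. If $k$ has no orderings, this condition is empty.
* **Han–Sun [HS, Theorem 1.4].** Let $M$ be a connected reductive $\mathbb R$-group. Let $C$ be an $\mathbb R$-involution of $M$ inverting a fundamental torus, that is, a maximal torus of minimal split rank; such a $C$ exists [Ad]. Then $C(y)$ is $M(\mathbb R)$-conjugate to $-y$ for all $y\in\operatorname{Lie}M(\mathbb R)$.

Condition (2) passes to finite extensions, so we may assume that $\mathfrak g$ is absolutely simple. In positive characteristic, Scheiderer's theorem shows that all finite extensions of $k$ have trivial Brauer group, so Lemma 2 covers type $A$. We may thus assume that the characteristic is 0 or very good. Then $\mathfrak g=\operatorname{Lie}G$ with $G$ adjoint. Subgroups are taken reduced and identified with their $\bar k$-points. Write $i=\sqrt{-1}$.

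Fix $x\in\mathfrak g$. The automorphisms negating $x$ form a torsor under a group that may be disconnected. We look for a smaller torsor under a torus, as is done for semisimple group elements in [ST].

**Step 1. A set $Y$ of automorphisms negating $x$.**

We use Bala–Carter theory, as in [Co]. In good characteristic, its weighted diagrams and component groups are the same as in characteristic 0; see [Ja, §§4–5], [Pr] and the tables in [Ca, §§5.9, 13.1].

Let $x=s+n$ be the Jordan decomposition. The group $L=Z_G(s)^\circ$ is a Levi subgroup of $G$ over $\bar k$ [St3], and $n\in\operatorname{Lie}L$. Choose a maximal $k$-torus $S$ of $Z_L(n)^\circ$, and put $M=Z_L(S)$. Then $M$ is defined over $k$ and is a Levi subgroup of $G$ over $\bar k$. Moreover $n$ is distinguished in $\mathfrak m=\operatorname{Lie}M$.

As $G$ is adjoint, the simple roots of $M$ are part of a basis of the character lattice of a maximal torus. So $Z(M)$ is a torus, necessarily equal to $S$, and $s\in\operatorname{Lie}S$.

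By [Mc, Theorem 26] there is a cocharacter $\lambda$ of $M'=[M,M]$, defined over $k$, that is associated with $n$. Its weights on $\mathfrak m$ are even, and $n$ lies in the dense $Z_M(\lambda)$-orbit of the weight space $\mathfrak m(2)$. Also, $\lambda^{-1}$ is $M$-conjugate to $\lambda$. Put
$$H=Z_M(n)\cap Z_M(\lambda),\qquad \Pi=H/S.$$
The group $\Pi$ is finite. It is the component group of the centralizer of $n$ in the adjoint group $M/S$.

Let $C\in\operatorname{Aut}(\bar{\mathfrak g})$ invert a maximal torus of $M$. The coset $MC$ does not depend on the torus or on $C$, so it is Galois stable. Define the Galois stable set
$$Y=\{\theta\in MC:\ \theta(n)=-n,\ \theta\circ\lambda=\lambda\}.$$
Every element of $MC$ inverts $S$. Hence every element of $Y$ negates $x$, and it suffices to find a $k$-point of $Y$.

Since $\lambda^{-1}$ is $M$-conjugate to $\lambda$, some element of $MC$ fixes $\lambda$. It preserves the dense orbit in $\mathfrak m(2)$, which contains $n$ and $-n=\lambda(i)n$. So $Y$ is nonempty, and it is a torsor under $H$.

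**Step 2. $Y$ has a point over every real closure $R$ of $k$.**

Consider the following statement about absolutely simple Lie algebras over $R$.

> If $z$ is semisimple and $[z,y]=0$, then $uC(y)=-y$ for some $u\in Z_G(z)(R)$ and some $R$-automorphism $C$ acting as $-1$ on a Cartan subalgebra containing $z$.

For $R=\mathbb R$, the algebra is reversible by Han–Sun. Lemma 3 gives an automorphism $C$ inverting a fundamental torus of the connected group $Z_G(z)$. Any automorphism inverting a maximal torus is an involution, so Han–Sun applied to $Z_G(z)$ gives $u$.

For a fixed Dynkin type the statement is first order. Indeed, membership in $G$ can be expressed through an isomorphism with the split algebra over $R(i)$. By Tarski's principle, the statement holds over every real closed field.

Apply it with $y=n$ and a generic $z\in\operatorname{Lie}S$, for which $Z_G(z)=M$. We obtain an $R$-point $\theta$ of $MC$ with $\theta n=-n$. Both $\theta\circ\lambda$ and $\lambda$ come from $\mathfrak{sl}_2$-triples over $R$ with nilpositive element $-n$. By Kostant's conjugacy theorem they are conjugate under $Z_M(n)(R)$. Hence $Y(R)\ne\emptyset$.

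**Step 3. The case $\Pi=1$.**

Here $Y$ is an $S$-torsor. It has a $k$-point by Step 2 and Scheiderer's theorem. This covers every case in which all simple factors of $M$ have type $A_m$, $B_2$, $B_3$, or $D_m$ with $m\le7$. In particular, it covers $G$ of type $A$ or $D_4$.

**Step 4. The other classical types.**

Here $\mathfrak g$ consists of the skew elements of a central simple algebra $\mathcal A$ with an involution of the first kind. If $\mathcal A$ is split, apply Lemma 2.

Otherwise $\operatorname{char}k=0$. Write $\mathcal A\otimes\bar k=\operatorname{End}(V)$, and let $V_0$ be the zero weight space of $\operatorname{Lie}S$. The projection $\pi$ onto $V_0$ along the other weight spaces is Galois invariant, so it belongs to $\mathcal A$.

Since $n$ is distinguished in $\mathfrak m$, its Jordan blocks on $V_0$ have distinct sizes. If $V_0\ne0$ and $d$ is the largest size, then $\pi n^{d-1}\in\mathcal A$ has rank one. This is impossible in a nonsplit algebra. So $V_0=0$, all simple factors of $M$ have type $A$, and Step 3 applies.

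In the exceptional types, the list of Levi subgroups leaves only the three cases below.

**Step 5. $M=G$, of type $G_2,F_4,E_7$ or $E_8$.**

Then $x=n$. Since all weights of $\lambda$ are even and $G$ is adjoint, $\lambda=\mu^2$ for a $k$-cocharacter $\mu$. The element $\mu(-1)\in G(k)$ negates $x$.

**Step 6. $(G,M')$ has type $(F_4,C_3)$ or $(E_8,E_7)$.**

The $k$-group $J=Z_G(M')^\circ$ is a long root $\mathrm{SL}_2$ over $\bar k$, with maximal torus $S$. Over $\bar k$ there is an orthogonal decomposition
$$\bar{\mathfrak g}=\operatorname{Lie}J\oplus\operatorname{Lie}M'\oplus(U\otimes V).$$
Here $U$ is the natural $J$-module. The $M'$-module $V$ has dimension 14 or 56, and its highest weight $\varpi$ is the last fundamental weight in Bourbaki's numbering. The distinguished weighted diagrams are as follows.

| Type | Diagrams | Values of $\langle\varpi,\lambda\rangle$ |
|---|---|---|
| $C_3$ | 222, 202 | 9, 5 |
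| $E_7$ | 2222222, 2220222, 2220202, 2002022, 2002002, 0002002 | 27, 21, 17, 15, 11, 9 |

Thus all weights of $\lambda$ on $V$ are odd. Therefore $\lambda(-1)$ equals the nontrivial central element $-1_J$ of $J$, since both act in the same way on $\bar{\mathfrak g}$.

The last label is always nonzero, so the top $\lambda$-weight space of $V$ is a line. The top weight space of $U\otimes V$ is therefore a faithful two-dimensional $J$-module defined over $k$. Hence $J\cong\mathrm{SL}_2$ over $k$.

The torus $S$ is then the norm-one group of a quadratic étale algebra acting on itself. Conjugation in that algebra is an element $j_0\in\mathrm{GL}_2(k)$ of determinant $-1$ that inverts $S$. So $ij_0\in J$. Put
$$\theta=(ij_0)\,\lambda(i)\in G(k(i)).$$
It negates both $s$ and $n$. Replacing $i$ by $-i$ multiplies $\theta$ by $(-1_J)\lambda(-1)=1$. Hence $\theta\in G(k)$.

**Step 7. $M$ has a factor of type $E_6$, and $\Pi\ne1$.**

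Any other factor has type $A_1$. The component $n_1$ of $n$ in the $E_6$ factor has type $E_6(a_3)$, and $\Pi=\{1,a\}$. Let $\lambda_1$ be the corresponding component of $\lambda$. Let $\hat\Pi$ be the stabilizer of $(n_1,\lambda_1)$ in the full automorphism group of the $E_6$ factor.

We claim that $\hat\Pi$ has order 4 and that the Galois group acts trivially on it.

First consider split $E_6$, with its pinned graph automorphism $\tau$. Take the cocharacter with label 2 on $\alpha_1,\alpha_4,\alpha_6$ and label 0 elsewhere, which is the diagram of $E_6(a_3)$. Its weight-2 space is
$$U_3\oplus U_5\oplus(U_2\otimes U_3\otimes U_5),\qquad\dim U_j=2.$$
The centralizer of the cocharacter acts with the same image as $\mathrm{GL}(U_2)\times\mathrm{GL}(U_3)\times\mathrm{GL}(U_5)$, and $\tau$ exchanges $U_3$ and $U_5$. In compatible bases $u,v$, the rational vector
$$(u+v,\ u+v,\ u\otimes u\otimes u+v\otimes v\otimes v)$$
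is fixed by $\tau$. Its stabilizer in this 12-dimensional group has order 2, so its orbit is dense. In this split model, therefore, $\hat\Pi=\{1,a,\tau,\tau a\}$ with trivial Galois action.

Our factor, together with $(n_1,\lambda_1)$, is a twist of this model by a cocycle with values in $\hat\Pi$. The Galois action on $\hat\Pi$ changes only by conjugation, and $\hat\Pi$ is abelian. This proves the claim.

In $M/S$ write $\lambda=\mu^2$. Letting automorphisms act on $M/S$ identifies the set of $S$-cosets in $Y$ with $\mu(-1)(\hat\Pi\setminus\Pi)$, compatibly with the Galois action. So both cosets are Galois stable, and each is an $S$-torsor over $k$.

The centre of simply connected $E_6$ has order 3. Hence $a$ has a unique lift of order 2 to that group, and this lift is rational. Its image in $M$ lies in $H(k)$ and exchanges the two cosets. By Step 2, each coset therefore has a point over every real closure. Scheiderer's theorem gives a $k$-point of $Y$.

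So $\mathfrak g$ is reversible, and Theorem A gives (1). ∎

## 6. Proof of Theorem C and Corollary D

The algebras listed in Theorem C are reversible by Lemma 2. By Theorem A and Lemma 3, it suffices to show that in every other case some maximal $K$-torus of $G$ is inverted by no $K$-automorphism.

We use the classification over $p$-adic fields [PR, Ch. 6], [Scha, Ch. 10]. All algebras of type $B$ or outer type $A$ are on the list. For inner type $A$, index equals exponent, so the last assertion of Lemma 3 excludes index at least 3.

For inner type $D_4$, the three algebras permuted by triality have classes in $\operatorname{Br}(K)[2]=\mathbb Z/2$ with sum zero [KMRT, §§9, 42]. One of them is split, so $\mathfrak g\cong\mathfrak{so}(q)$.

Two families remain.

### Quaternionic types $C$ and $D$

Here $\mathfrak g$ consists of the skew elements of $\operatorname{End}_D(V)$ for the adjoint involution $\iota$ of a form $h$ of rank $m$. Either $h$ is hermitian and $m\ge3$, or $h$ is skew-hermitian and $m\ge4$, with nontrivial discriminant if $m=4$. In these cases every $K$-automorphism is conjugation by a similitude. (For $m=4$, the nontrivial discriminant rules out rational triality automorphisms.)

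Hermitian forms over $D$ are classified by rank. Skew-hermitian forms are classified by rank and discriminant. Every discriminant occurs in rank at least 2, and every nontrivial one occurs in rank 1 [Scha, Ch. 10].

For $j=1,2$, let $E_j/K$ be unramified of degree $2j$, and let $F_j$ be its subfield of degree $j$. Choose $0\ne x_j\in E_j$ of trace zero over $F_j$. Then $F_j=K(x_j^2)$.

The field $E_j$ embeds in $M_j(D)$. The nontrivial automorphism of $E_j/F_j$ extends to an involution of the same type as $\iota$ [KMRT, 4.14]. So $x_j$ is skew-adjoint for a form $h_j$ of rank $j$, of the same kind as $h$.

In the skew-hermitian case, the discriminants of $h_1$ and $h_2$ are $x_1^2$ and $N_{F_2/K}(x_2^2)$. Since $E_2/K$ is cyclic, both define the unramified quadratic extension, so their product is a square. In either case the classification gives $h\cong h_1\perp h_2\perp h'$ for some $h'$.

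Put $x=(x_1,x_2,0)$, a semisimple element of $\mathfrak g$. Suppose that a similitude $g$ with multiplier $\nu$ satisfies $gx=-xg$. It commutes with $x^2$, so it preserves the three summands.

The component $g_j$ lies in the centralizer $\mathcal C_j$ of $F_j$ in $M_j(D)$. This is a quaternion algebra over $F_j$, Brauer equivalent to $D\otimes F_j$. As $g_j$ anticommutes with $x_j$, we have $\mathcal C_j=(x_j^2,g_j^2)_{F_j}$.

The restriction of $\iota$ to $\mathcal C_j$ has the same type as $\iota$ and negates $x_j$. Thus $\iota(g_j)=\eta g_j$, with $\eta=-1$ in the symplectic case and $\eta=1$ in the orthogonal case. Consequently
$$g_1^2=g_2^2=\eta\nu\in K^\times.$$
Since $\mathcal C_1=D$ is nonsplit, $\eta\nu$ is not a norm from $E_1$, so it has odd valuation. Since $\mathcal C_2$ is split, $\eta\nu$ is a norm from $E_2$ to $F_2$, so it has even valuation. This is a contradiction. Hence no $K$-automorphism inverts a maximal torus whose Lie algebra contains $x$.

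### Exceptional types, including ${}^3D_4$ and ${}^6D_4$

Let $\Gamma=\operatorname{Gal}(\bar K/K)$. For a maximal torus $T$, let $T_{sc}$ be its preimage in $G_{sc}$.

**It suffices to find $T$ such that the image of $H^1(K,T_{sc})\to H^1(K,T)$ is not killed by 2.**

Indeed, let $z$ be a cocycle whose class lies in this image and satisfies $2[z]\ne0$. The twisted group ${}_zG$ also contains $T$. It is isomorphic to $G$, because $H^1(K,G_{sc})=1$ by Kneser's theorem [PR, Ch. 6].

Suppose that $T$ is inverted by a rational automorphism $C$ of $G$ and by a rational automorphism $C'$ of ${}_zG$. Then $C'=tC$ for some $t\in T(\bar K)$. Rationality of $C'$ means that
$$z_\gamma\,\gamma(t)\,C\,z_\gamma^{-1}=tC\qquad(\gamma\in\Gamma).$$
So $z_\gamma^2=t\,\gamma(t)^{-1}$, contradicting $2[z]\neq0$. Hence one of the two copies of $T$ is not inverted.

**Construction of $T$.** Let $\Delta$ be the set of simple roots and $\gamma\mapsto\gamma_*$ the Galois action on $\Delta$. Let $\beta_1$ be the lowest root, and let $\beta_2\in\Delta$ be its unique neighbour in the extended diagram. Delete the other neighbours of $\beta_2$ from the extended diagram. The remaining roots form a base of a subsystem $\Sigma$:

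| $\Phi$ | $G_2$ | $D_4$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $\Sigma$ | $A_2$ | $A_2$ | $2A_2$ | $3A_2$ | $A_2+A_5$ | $A_2+E_6$ |

Choose a Coxeter element $w$ of $\Sigma$ commuting with the diagram automorphisms. Let $\deg:\Gamma\to\hat{\mathbb Z}$ be the unramified quotient, and define the homomorphism
$$\rho:\Gamma\to\operatorname{Aut}(\Phi),\qquad\rho(\gamma)=w^{\deg\gamma}\gamma_*.$$

This action has no nonzero fixed vector:

* In types $G_2,F_4,E_7,E_8$, the element $w$ has none, since $\Sigma$ has full rank.
* In type $E_6$, take $\gamma$ of degree 1. Then $\rho(\gamma^2)=w^{-1}$, which has none.
* In trialitarian type $D_4$, the group acts through $\langle w\rangle$ on the plane spanned by $\beta_1,\beta_2$. It acts through the diagram action on the orthogonal plane. Neither plane has a nonzero fixed vector.

In a quasi-split group, every lift of the diagram action to $\operatorname{Aut}(\Phi)$ is realized by a maximal torus [Gi, Ra]. Over a $p$-adic field, anisotropic maximal tori transfer to all inner forms [Ko, §10]. So $G$ has an anisotropic maximal torus $T$ with Galois action $\rho$.

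Let $\Lambda$ be the coweight lattice and $\Lambda_0$ the coroot lattice. Tate–Nakayama duality identifies $H^1(K,T_{sc})\to H^1(K,T)$ with the map of coinvariants $(\Lambda_0)_\Gamma\to\Lambda_\Gamma$.

In type $G_2$ this is the identity map of a group of order $\det(1-w)=3$. In the other types, define
$$f:\Lambda\to\mathbb Z/3,\qquad f(u)=\langle\beta_1-\beta_2,u\rangle\bmod3.$$
The reflections in $\beta_1$ and $\beta_2$ change $\beta_1-\beta_2$ by three times a root. The other simple reflections of $\Sigma$ fix it, and so do the diagram automorphisms. So $f$ factors through $\Lambda_\Gamma$. For a deleted simple root $\delta$ we have $f(\delta^\vee)=1$.

In every case, then, the image has order divisible by 3. This proves Theorem C. ∎

**Proof of Corollary D.** The centroid $K$ is finitely generated over $\mathbb Q$, so it embeds in a finite extension of $\mathbb Q_p$. Let $\hat K$ be its closure there. We have just shown that $G_{\hat K}$ has a maximal torus $T$ inverted by no $\hat K$-automorphism.

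By the implicit function theorem, the $G(\hat K)$-conjugates of the regular elements of $\operatorname{Lie}T$ form an open subset of $\mathfrak g\otimes_K\hat K$. This set contains an element of $\mathfrak g$, since $K$ is dense in $\hat K$. The centralizer of that element is a maximal $K$-torus inverted by no $K$-automorphism. By Lemma 3, $\mathfrak g$ is not reversible, and Theorem A finishes the proof. ∎
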